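\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
\large\bf Nonlinear stability of exponential cosmological solutions
under inhomogeneous perturbations in EGB and Lovelock models with $\Lambda$-term
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Exponential cosmological solutions with non-static volume are considered in the Einstein--Gauss--Bonnet (EGB) model with a $\Lambda$-term and in Lovelock models of any order. Every solution with growing volume and invertible kinetic matrix is proved to be asymptotically stable for the full nonlinear field equations. The perturbations are small, real-analytic and block-diagonal, and may depend arbitrarily on the coordinates of an expanding factor space. Hyperbolicity is not assumed. The radius of analyticity has to exceed a threshold, which is computed for two factor spaces and shown to be optimal. All other solutions with non-static volume are shown to be unstable, which settles the degenerate cases left open in the literature. Block-diagonality cannot be dropped: each anisotropic solution shares its Cauchy data with exact non-diagonal solutions containing arbitrary functions of time. The results are applied to the $(1+m+2)$-dimensional solutions, including those with small variation of $G$.
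\end{abstract}

\section{Introduction}

This paper deals with the stability of the cosmological solutions
\begin{equation}
 g=-dt\otimes dt+\sum_{i=1}^n e^{2v^it}\,dy^i\otimes dy^i \label{exp}
\end{equation}
in the Einstein--Gauss--Bonnet (EGB) model with a $\Lambda$-term and, more generally, in Lovelock gravity \cite{Lov}. Its starting point is the work of Ivashchuk and Kobtsev \cite{IK20}. They described the EGB solutions with an $m$-dimensional factor space ($m>2$, Hubble parameter $H>0$) and a two-dimensional one (parameter $h\ne H$). For $x=h/H\neq-(m-2)$ they showed that a solution is linearly stable among homogeneous diagonal metrics if $x>-m/2$, and unstable if $x<-m/2$.

Solutions of this kind are studied as models of dynamical compactification, see \cite{CPT14,CPT15,IK18,EI17,Pav21} and references therein. The standard stability test is that of Ivashchuk \cite{Iv16}, see also Pavluchenko \cite{Pav15}. If a certain matrix $L$ is invertible, homogeneous diagonal perturbations of the Hubble-like parameters behave as $e^{-St}$, where $S=\sum_iv^i\ne0$. The case $\det L=0$ was left open by Chirkov and Toporensky \cite{CT17}, and it is excluded in \cite{IK20,IK18}. Inhomogeneous perturbations were considered by De Felice and Larrouturou \cite{DL24}, who obtained the quadratic action for tensor modes when $m=3$. We know of no nonlinear stability result for anisotropic solutions (\ref{exp}) beyond ordinary differential equations.

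In Einstein's theory the nonlinear stability of accelerated expansion is well understood \cite{Fr86,Ri08}, see also \cite{Re04}. Those proofs rely on hyperbolicity. The Lovelock equations are known to be well posed at weak coupling \cite{KR20}, but need not be hyperbolic otherwise \cite{CB88,RTW14}, and the anisotropic solutions (\ref{exp}) are not weakly coupled.

Here we obtain the following results for any Lovelock order, any number of factor spaces and $S\neq0$.
\begin{itemize}
\item If $S>0$ and $\det L\ne0$, the solution is nonlinearly stable under small analytic block-diagonal perturbations depending on the coordinates of an expanding factor space (Proposition 1). This is the main result.
\item In all other cases it is unstable, already among homogeneous diagonal metrics (Proposition 2).
\item No anisotropic solution is stable in a class that contains all homogeneous metrics (Proposition 3).
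\end{itemize}
For EGB solutions with two factor spaces we also find the optimal radius of analyticity (Proposition 4). It is zero for the solutions of \cite{IK20} with small variation of the gravitational constant $G$ and $m=3,4$.

The idea of the main proof is that an analytic solution loses radius of analyticity at a rate proportional to $e^{-Ht}$, which is integrable in time. Norms with a shrinking radius are a standard tool in Cauchy--Kovalevskaya theory \cite{Ni72}. The global-in-time Fourier version used here follows an idea of Chemin, see \cite{CGP11}.

\section{The cosmological model}

In $D=n+1$ dimensions we write the Lovelock equations as
\begin{equation}
 \E^A_B\equiv\sum_{p\ge0}\frac{a_p}{2^{p}}\,
 \delta^{AA_1\dots A_{2p}}_{BB_1\dots B_{2p}}
 R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2p-1}B_{2p}}{}_{A_{2p-1}A_{2p}}=0, \label{eom}
\end{equation}
with constants $a_p$. Capital indices run over $0,\dots,n$, and $i,j$ over $1,\dots,n$. The EGB model, with Lagrangian $R-2\Lambda+\alpha(R_{ABCD}R^{ABCD}-4R_{AB}R^{AB}+R^2)$ and $\alpha\neq0$, has $a_0=2\Lambda$, $a_1=-1$, $a_2=-\alpha$.

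Let $g=-dt\otimes dt+\gamma_{ij}(t,y)\,dy^i\otimes dy^j$ and $K=\frac12\gamma^{-1}\dot\gamma$. The Gauss and Ricci equations read
\begin{equation}
 R^{ij}{}_{kl}=\bar R^{ij}{}_{kl}+K^i_kK^j_l-K^i_lK^j_k,\qquad
 R^{0i}{}_{0j}=(\dot K+K^2)^i_j, \label{gauss}
\end{equation}
where $\bar R$ is the curvature of $\gamma$. By the Codazzi equation, $R^{0i}{}_{kl}$ equals $\nabla_kK^i_l-\nabla_lK^i_k$ up to sign. The index $0$ occurs at most once in each row of the Kronecker symbol. Hence $\E^i_j$ is affine in $\dot K$, and the constraints $\E^0_0$, $\E^0_i$ do not contain $\dot K$. If $\E^i_j=0$, the identity $\nabla_A\E^A_B=0$ becomes
\begin{equation}
 \partial_t(\sqrt\gamma\,\E^0_i)=0,\qquad
 \partial_t(\sqrt\gamma\,\E^0_0)=\partial_i(\sqrt\gamma\,\gamma^{ij}\E^0_j). \label{bianchi}
\end{equation}
So the constraints hold for all $t$ if they hold for $t=0$.

{\bf Homogeneous metrics.} Let $e_q$ be the elementary symmetric polynomials. We put
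\begin{equation}
 f(h)=\sum_pf_p\,e_{2p}(h),\quad f_p=\frac{(2p)!}{2p-1}\,a_p,\quad
 L_i=\frac{\partial f}{\partial h^i},\quad L_{ij}=\frac{\partial^2f}{\partial h^i\partial h^j}.
\end{equation}
In the EGB model $f=-2\Lambda-2e_2-8\alpha e_4$, and $L_i$, $L_{ij}$ are the quantities used in \cite{IK20,Iv16}. Since $f$ is symmetric and affine in each variable,
\begin{equation}
 L_{ii}=0,\qquad L_i-L_j=(h^j-h^i)L_{ij}. \label{Ldiff}
\end{equation}
For a matrix $K$, let $f(K)$ be the value of $f$ on its eigenvalues, and let
\[
 \pi(K)^i_j=\sum_{p\ge1}\frac{f_p}{(2p-1)!}\,
 \delta^{i\,i_1\dots i_{2p-1}}_{j\,j_1\dots j_{2p-1}}K^{j_1}_{i_1}\cdots K^{j_{2p-1}}_{i_{2p-1}}.
\]
The map $\pi$ commutes with conjugation, and $\pi({\rm diag}(h^i))={\rm diag}(L_i(h))$. For any $\gamma=\gamma(t)$, diagonal or not,
\begin{equation}
 \E^0_0=\tr(K\pi)-f,\qquad \E^0_i=0,\qquad
 (\E^i_j)=\dot\pi+(\tr K)\,\pi-f\,{\bf 1}. \label{hom}
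\end{equation}
Indeed, after (\ref{gauss}) is inserted in (\ref{eom}), the terms with $\dot K$ add up to $\dot\pi$. The remaining terms are covariant polynomials in $K$, so they may be evaluated for diagonal $K$. There one uses $\sum_j(h^j)^2\partial e_q/\partial h^j=e_1e_q-(q+1)e_{q+1}$ in the variables other than $h^i$.

{\bf First variation.} A homogeneous diagonal metric has $R^{AB}{}_{CD}=\sigma_{AB}\delta^{AB}_{CD}$, with $\sigma_{ij}=h^ih^j$ and $\sigma_{0i}=\dot h^i+(h^i)^2$. For distinct $A,B,C$ put $w_{ABC}=\partial\E^A_A/\partial\sigma_{BC}$ (no summation). This quantity is totally symmetric, and $w_{0ij}=L_{ij}$. Varying one curvature factor in (\ref{eom}) gives
\begin{equation}
 \delta\E^A_A=\sum_{B<C}w_{ABC}\,\delta R^{BC}{}_{BC},\qquad
 \delta\E^A_B=-\sum_Cw_{ABC}\,\delta R^{AC}{}_{BC}\quad(A\neq B), \label{var}
\end{equation}
where the sums run over distinct $A,B,C$. In the EGB model
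\begin{equation}
 w_{ABC}=-2-8\alpha\sum_{P<Q,\ \ P,Q\notin\{A,B,C\}}\sigma_{PQ}. \label{wEGB}
\end{equation}

\section{Exponential solutions and their perturbations}

Let (\ref{exp}) be a solution with $S=\sum_iv^i\neq0$, and let $V={\rm diag}(v^i)$. By (\ref{hom}), the field equations are equivalent to
\begin{equation}
 \pi(V)=L_*{\bf 1},\qquad SL_*=f(v). \label{fixed}
\end{equation}
We group equal $v^i$ into blocks (factor spaces) $I=1,2,\dots$ of dimensions $n_I$, with distinct Hubble-like parameters $H_I$. Relations (\ref{Ldiff}) and (\ref{fixed}) imply that $L_{ij}(v)=0$ when $i,j$ lie in different blocks, as was observed for the EGB model in \cite{Iv16}. Within block $I$ one has $L_{ij}(v)=\ell_I(1-\delta_{ij})$ for some constant $\ell_I$. Thus $L=(L_{ij}(v))$ obeys
\begin{equation}
 \det L\neq0\quad\Longleftrightarrow\quad n_I\ge2\ \text{ and }\ \ell_I\ne0\ \text{ for all }I. \label{R}
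\end{equation}
The definition of $\pi$ shows that its differential at $V$ acts on block-diagonal matrices $X={\rm diag}(X_I)$ by
\begin{equation}
 (d\pi_V X)_I=\ell_I\,\big((\tr X_I){\bf 1}-X_I\big). \label{dpi}
\end{equation}
This map is invertible if and only if $\det L\neq0$. Also $df_VX=L_*\tr X$. For $K=V+X(t)$ the last relation in (\ref{hom}) therefore gives
\begin{equation}
 (\E^i_j)=d\pi_V(\dot X+SX)+O(|X|^2+|X||\dot X|). \label{homlin}
\end{equation}

{\bf The class of perturbations.} In the rest of this section we assume
\begin{equation}
 S>0,\qquad\det L\ne0. \label{cond}
\end{equation}
Then some factor space expands. We choose any such factor as the first block and write $H=H_1>0$, $m=n_1$. Greek indices run over $1,\dots,m$, and $\partial$ stands for the derivatives $\partial_\mu$. Let $\Sy$ be the space of real symmetric block-diagonal matrices. We consider the metrics
\begin{equation}
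 \gamma=e^{2tV}({\bf 1}+u),\qquad u=u(t,y^1,\dots,y^m)\in\Sy. \label{class}
\end{equation}
With $k=\dot u/2$ we have $K=V+({\bf 1}+u)^{-1}k$. The class (\ref{class}) contains all homogeneous diagonal metrics. No symmetry is imposed in the first factor space. Reflection of any other block is an isometry, so $(\E^i_j)$ is block-diagonal and $\E^0_i=0$ for $i>m$.

{\bf The evolution equation.} Put
\[
 \eta=e^{-Ht},\qquad W=(\eta\,\partial u,\ k).
\]
At a fixed time we pass to the coordinates $e^{v^it}y^i$. This turns $\gamma$ into ${\bf 1}+u$ and $\partial$ into $\eta\partial$, while the block-diagonal matrices $K$, $\dot K$, $(\E^i_j)$ do not change. Hence $({\bf 1}+u)(\E^i_j)$ is an $\Sy$-valued function of $u$, $W$, $\eta\partial W$ and $\dot k$, with no explicit dependence on $t$. It is analytic near zero and affine in $\dot k$. At zero the coefficient of $\dot k$ is the invertible map (\ref{dpi}). So near zero the equations $\E^i_j=0$ are equivalent to
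\begin{equation}
 \dot k=\Phi(u,W,\eta\partial W), \label{Phi}
\end{equation}
where $\Phi$ is a convergent power series. It has two properties.
\begin{itemize}
\item[(a)] If all spatial derivatives are set to zero, then $\Phi=-Sk+O(|k|^2)$, uniformly for small $u$. This follows from (\ref{homlin}) with $X=({\bf 1}+u)^{-1}k$.
\item[(b)] Every monomial of $\Phi$ contains an even number of spatial derivatives. This follows from covariance under $y\to-y$.
\end{itemize}
In terms of the Fourier transform in $y^1,\dots,y^m$, with wave vector $\xi$, equation (\ref{Phi}) thus reads
\begin{equation}
 \partial_t\hat u=2\hat k,\qquad
 \partial_t\hat k=-S\hat k-\tfrac12\eta^2|\xi|^2M\hat u+\hat Q. \label{sys}
\end{equation}
Here $M=M(\xi/|\xi|)$ is a linear operator on $\Sy$, and $Q$ is a convergent power series with the property
\begin{itemize}
\item[(c)] each monomial of $Q$ has degree at least two, and contains either two components of $W$ or a component of $\eta\partial W$.
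\end{itemize}
By rotational covariance, the operators $M$ for different directions are orthogonally conjugate. Their eigenvalues $\lambda$ are the squared propagation speeds, and they need not be positive. We define the \emph{critical radius}
\begin{equation}
 \rho_*=H^{-1}\max_\lambda|{\rm Im}\sqrt\lambda|. \label{rho}
\end{equation}

\section{Stability analysis}

Let the first factor space be a flat torus or $\R^m$. Accordingly, $d\xi$ denotes the counting measure on the dual lattice or the Lebesgue measure. For $\psi=\int\hat\psi\,e^{i\xi\cdot y}d\xi$ we use the norms
\begin{equation}
 \|\psi\|_{j,\rho}=\int(1+|\xi|)^je^{\rho|\xi|}|\hat\psi(\xi)|\,d\xi , \label{norm}
\end{equation}
summed over components. On a torus, every real-analytic function has finite norms for some radius $\rho>0$. At a fixed radius,
\begin{equation}
 \|\psi\chi\|_0\le\|\psi\|_0\|\chi\|_0,\qquad
 \|\psi\chi\|_1\le\|\psi\|_1\|\chi\|_0+\|\psi\|_0\|\chi\|_1. \label{alg}
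\end{equation}

Assume (\ref{cond}), and fix $r>\rho_*$ and $0<r'<r-\rho_*$. Write $r=r'+\rho_1+b$ with $\rho_1>\rho_*$ and $b>0$, and put
\begin{equation}
 \kappa=\min(H,S),\qquad \rho(t)=r'+\rho_1e^{-Ht}+b\,e^{-\kappa t}.
\end{equation}
If no radius is indicated, the norm of a function at time $t$ is taken at radius $\rho(t)$. The constants $C$ depend only on $a_p$, $v$, $r$ and $r'$. The size of the Cauchy data $(u_0,k_0)$ is
\begin{equation}
 \eps=\|u_0\|_{2,r}+\|k_0\|_{1,r}. \label{eps}
\end{equation}

{\bf Existence.} We define
\[
 \tn{u}=\sup_{t\ge0}\big(\|u\|_2+e^{\kappa t}\|W\|_1\big)+\int_0^\infty\|W\|_2\,dt,
 \qquad \|F\|_Y=\int_0^\infty e^{\kappa t}\|F\|_1\,dt .
\]
The $\Sy$-valued functions with $\|F\|_Y<\infty$ form a Banach space $Y$. For $F\in Y$, let $u[F]$ solve the linear system obtained from (\ref{sys}) by replacing $Q$ with $F$, with data $(u_0,k_0)$. In Appendix A we prove that
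\begin{equation}
 \tn{u[F]}\le C(\eps+\|F\|_Y). \label{lin}
\end{equation}

Next we estimate $Q$. Since $\eta\le e^{-\kappa t}$, the quantities
\[
 \|u\|_1,\qquad e^{\kappa t}\|W\|_1,\qquad e^{2\kappa t}\|\eta\partial W\|_0,\qquad
 \int_0^\infty e^{\kappa t}\|\eta\partial W\|_1\,dt
\]
are all bounded by $C\tn{u}$. Let $Z_1\cdots Z_d$ be a monomial of $Q$. By (\ref{alg}),
\[
 \|Z_1\cdots Z_d\|_1\le\sum_i\|Z_i\|_1\prod_{j\ne i}\|Z_j\|_0 .
\]
If $Z_i$ is a component of $\eta\partial W$, we integrate the $i$-th term with the fourth bound and estimate its other factors by their suprema. Otherwise, by (c), the $i$-th term decays like $e^{-2\kappa t}$. In both cases its integral with weight $e^{\kappa t}$ is at most $(C\tn{u})^d$. The same argument applies when the factors come from different functions $u$, with the product of their norms as the bound. Summing the series, we get for small $\tn{u}$ and $\tn{u'}$
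\begin{equation}
 \|Q[u]\|_Y\le C\tn{u}^2,\qquad
 \|Q[u]-Q[u']\|_Y\le C(\tn{u}+\tn{u'})\,\tn{u-u'}. \label{nonlin}
\end{equation}

By (\ref{lin}) and (\ref{nonlin}), the map $F\mapsto Q[u[F]]$ sends the ball $\|F\|_Y\le\eps$ into the ball of radius $C\eps^2$. By (\ref{lin}) with zero data, its Lipschitz constant is at most $C\eps$. For small $\eps$ it has a fixed point, which gives a solution of (\ref{Phi}) for all $t\ge0$ with
\begin{equation}
 \tn{u}\le C\eps,\qquad \tn{u-u[0]}\le C\eps^2. \label{sol}
\end{equation}
The pair $(u,k)$ is continuous in $t$ in all norms of radius less than $r'$. By (\ref{Phi}) and induction it is smooth in $t$ in these norms. If the data obey the constraints, then (\ref{bianchi}) shows that all of (\ref{eom}) holds.

{\bf Uniqueness.} Let $(u',k')$ be a solution with the same data which is $C^1$ in $t$ for the norm $\|\cdot\|_{0,r''}$, where $r''>0$. Suppose the two solutions agree up to time $t_1$. Take $0<\rho_0<\min(r',r'')$ and put $\Delta=(u-u',W-W')$. For $t$ near $t_1$ both solutions lie in the ball of convergence of $\Phi$. So $\|\dot\Delta\|_{0,\rho}\le C_1\|\Delta\|_{1,\rho}$ for $0\le\rho\le\rho_0$, with some constant $C_1$. The function $N(t)=\|\Delta\|_{0,\rho_0-C_1(t-t_1)}$ then obeys $\dot N\le C_1N$ and $N(t_1)=0$. Hence the solutions agree beyond $t_1$.

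{\bf Rate of decay.} By (a) and (b), each monomial of $\Phi+Sk$ contains two components of $k$ or at least two spatial derivatives. So (\ref{sol}) gives
\[
 \|\dot k+Sk\|_{0,r'}\le C\eps\,\big(e^{-\kappa t}\|k\|_{0,r'}+e^{-2Ht}\big).
\]
Gronwall's inequality, applied to $e^{St}\|k\|_{0,r'}$, yields $\|k\|_{0,r'}\le C\eps\,\omega(t)$, where
\begin{equation}
 \omega(t)=\begin{cases}e^{-\min(S,\,2H)\,t},&S\neq2H,\\ (1+t)\,e^{-St},&S=2H.\end{cases}
\end{equation}
Therefore $u$ has a limit $u_\infty$, and $\dot k$ tends to zero. In the rescaled coordinates, a scalar polynomial in the curvature is an analytic function of $u$, $W$, $\eta\partial W$ and $\dot k$. It takes its background value when the last three arguments vanish. These steps establish our main result.

\medskip
{\bf Proposition 1.} {\em Let (\ref{exp}) solve the Lovelock equations (\ref{eom}), with $S>0$ and $\det L\ne0$, and let the first factor space have Hubble parameter $H>0$. For any $r>\rho_*$ and $0<r'<r-\rho_*$ there are $\eps_0>0$ and $C$ with the following property. Any Cauchy data of the form (\ref{class}) that obey the constraints and have size $\eps\le\eps_0$ in the norm (\ref{eps}) give rise to a solution of (\ref{eom}) of the form (\ref{class}) for all $t\geq0$. It is unique among solutions that are $C^1$ in $t$ in a norm (\ref{norm}) of positive radius. There is a function $u_\infty(y^1,\dots,y^m)$ such that
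\begin{equation}
 \|u\|_{2,r'}\le C\eps,\qquad
 \|K-V\|_{0,r'}+\|u-u_\infty\|_{0,r'}\le C\eps\,\omega(t). \label{main}
\end{equation}
All scalar polynomials in the curvature converge uniformly to their values for (\ref{exp}).}
\medskip

Appendix B shows that there is an infinite-dimensional manifold of admissible data. For instance, on a torus the metric and the extrinsic curvature of all the other factor spaces may be prescribed as arbitrary small even perturbations of the background.

{\bf Necessity of the conditions (\ref{cond}).} Consider homogeneous diagonal metrics, $K={\rm diag}(h^i(t))$. We call $v$ unstable if some neighbourhood of $v$ is left by solutions $h(t)$ that start arbitrarily close to $v$.

Let $S<0$ and $\det L\ne0$. By (\ref{homlin}), $\dot h=-S(h-v)+O(|h-v|^2)$, so $v$ is a source, as in \cite{Iv16}. The gradient of $\E^0_0$ at $v$ is $Lv\ne0$. Hence there are points $h\neq v$ arbitrarily close to $v$ that obey the constraint, and $v$ is unstable.

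Now let $\det L=0$. By (\ref{R}), some row of $L$ vanishes, say the $i$-th. Let $h^i(t)$ be an arbitrary function, and let $h^j=v^j$ for $j\ne i$. Each $L_j$ is affine in $h^i$ with slope $L_{ij}(v)=0$, so $L_j(h)=L_*$ for all $j$. Moreover,
\[
 f(h)=f(v)+(h^i-v^i)L_*=L_*\sum_jh^j .
\]
All the equations (\ref{hom}) are then satisfied. Particular families with a free Hubble-like parameter are known \cite{CPT14,CPT15,Pav15,CT17}. The computation shows that every degenerate solution belongs to such a family. We conclude as follows.

\medskip
{\bf Proposition 2.} {\em If $S<0$, or if $S\ne0$ and $\det L=0$, the solution (\ref{exp}) is unstable among homogeneous diagonal metrics. So for $S\ne0$ the conditions (\ref{cond}) are necessary and sufficient for stability.}
\medskip

{\bf Metrics that mix the blocks.} Let $\Omega(t)$ be any smooth antisymmetric $n\times n$ matrix on an interval $[0,T)$, and define
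\begin{equation}
 \gamma=\theta^{\top}\theta,\qquad\dot\theta=(V+\Omega)\,\theta,\qquad\theta(0)={\bf 1}. \label{rot}
\end{equation}
Then $\dot\gamma=2\theta^\top V\theta$, so $K=\theta^{-1}V\theta$ is conjugate to $V$. By (\ref{fixed}) we have $\pi(K)=L_*{\bf 1}$, $\tr K=S$ and $f(K)=SL_*$. Hence all the equations (\ref{hom}) hold. Further, $\dot K+K^2=\theta^{-1}([V,\Omega]+V^2)\theta$ and $\tr(V^2[V,\Omega])=0$. Together with (\ref{gauss}) this gives the next statement.

\medskip
{\bf Proposition 3.} {\em Let (\ref{exp}) be a solution with $S\neq0$. For every antisymmetric $\Omega(t)$, the metric (\ref{rot}) solves (\ref{eom}) and has the same Cauchy data as (\ref{exp}). Its Kretschmann scalar exceeds that of (\ref{exp}) by
\[
 4\sum_{i,j}(v^i-v^j)^2\,\Omega_{ij}(t)^2 .
\]
In particular, if (\ref{exp}) is anisotropic, its Cauchy data have analytic homogeneous developments with a curvature singularity at any prescribed time $T>0$.}
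\medskip

It has long been known that the Lovelock evolution can fail to be unique where the map from $K$ to the momentum $\pi$ degenerates \cite{CB88,TZ87}. Proposition 3 shows that this happens for every anisotropic exponential solution with non-static volume. It explains why Proposition 1 is stated for block-diagonal metrics.

\section{Solutions with two Hubble-like parameters}

Consider two blocks, of dimensions $m>2$ and $l\ge2$, with parameters $H>0$ and $h\ne H$. Put $x=h/H$ and assume $S=mH+lh\neq0$. In the EGB model, (\ref{wEGB}) gives
\begin{equation}
 L_{ij}-L_{ik}=8\alpha\,(v^j-v^k)(S-v^i-v^j-v^k) \label{LL}
\end{equation}
for distinct $i,j,k$. Since the mixed components of $L$ vanish, we obtain
\begin{equation}
 \begin{aligned}
 \ell_1&=8\alpha(H-h)\big((m-2)H+(l-1)h\big),\\
 \ell_2&=8\alpha(h-H)\big((m-1)H+(l-2)h\big).
 \end{aligned} \label{ell}
\end{equation}
The zeros of these expressions are the special values of $x$ excluded in \cite{IK20,IK18}.\footnote{The tables of \cite{CT17} list a few further ratios as degenerate, e.g.\ $x=-5$ for $m=l=3$. By (\ref{ell}) they are not.}

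{\bf The critical radius.} Assume (\ref{cond}), and direct $\xi$ along the $y^1$ axis. Up to the curvature symmetries, the only nonzero components of $\delta\bar R$ are $\delta\bar R^{i1}{}_{j1}=\frac12q\,u_{ij}$, where $i,j\ne1$ and $q=\eta^2|\xi|^2$. For distinct $i,j\neq1$ lying in blocks $I,J$, write $w_{IJ}=w_{ij1}$. We also put
\[
 \mathcal D=\partial_t^2+S\partial_t,\qquad
 \tau_1=\sum_{\mu=2}^mu_{\mu\mu},\qquad \tau_2=\sum_{i>m}u_{ii}.
\]
By (\ref{var}), (\ref{dpi}) and (\ref{homlin}), the linearized evolution equations are
\begin{gather}
 \mathcal D\tau_1=0,\qquad \mathcal Du_{1\mu}=0\quad(\mu\ne1),\qquad
 \ell_I\mathcal Du_{ij}+q\,w_{II}u_{ij}=0, \label{off}\\
 \ell_I\mathcal D(\tau_I-u_{ii}+\delta_{I1}u_{11})+q\big[w_{II}(\tau_I-u_{ii})+w_{IJ}\tau_J\big]=0.
\end{gather}
Here $i\neq j$ belong to block $I$ and differ from $1$, and $J$ is the other block.

This system is triangular. The traceless parts (in the indices other than $1$) decouple, $\tau_1$ drives $\tau_2$, and both drive $u_{11}$. So the eigenvalues of $M$ are $0$ and $c_I^2=w_{II}/\ell_I$, $I=1,2$. Subtracting the vanishing mixed component of $L$ from (\ref{wEGB}), we find
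\[
 w_{11}=8\alpha(H-h)\big((m-2)H+(2l-1)h\big),\qquad w_{22}=8\alpha(h-H)(m-1)H.
\]
Therefore
\begin{equation}
 c_1^2=\frac{m-2+(2l-1)x}{m-2+(l-1)x},\qquad c_2^2=\frac{m-1}{m-1+(l-2)x}. \label{speeds}
\end{equation}
For $m=3$ the value of $c_1^2$ agrees with the speed of tensor modes found in \cite{DL24}.

{\bf Optimality of the radius.} Let $\rho_*>0$, so that $c_I^2=-H^2\rho_*^2$ for some $I$. On a torus, take the mode $u_{ij}=\varphi(t)\cos(|\xi|y^1)$ in that block, with $\varphi(0)=1$ and $\dot\varphi(0)=0$. The $y^1$ axis is chosen along a vector of the dual lattice. The mode obeys the linearized constraints (\ref{lincon}).

Put $\beta(t)=\rho_*|\xi|(1-e^{-Ht})$. By (\ref{off}), $\psi=e^{St/2}\varphi$ solves $\ddot\psi=(\dot\beta^2+S^2/4)\psi$, with $\psi(0)=1$ and $\dot\psi(0)>0$. The function $\chi=\cosh\beta$ obeys $\ddot\chi\le\dot\beta^2\chi$. Hence $\dot\psi\chi-\psi\dot\chi$ is positive and increasing, so $\psi\geq\chi$, that is,
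\begin{equation}
 \varphi(t)\ge e^{-St/2}\cosh\big(\rho_*|\xi|(1-e^{-Ht})\big). \label{grow}
\end{equation}

By Appendix B, applied with a radius larger than $\rho_*$, there are exact data equal to $s$ times this mode up to $O(s^2)$. By (\ref{sol}), the corresponding solution equals $s$ times the mode up to $O(s^2)$. Suppose the bound $\sup|u|\le C\eps$ held for some $r<\rho_*$. Letting $s\to0$, we would get $\varphi(t)\le C(1+|\xi|)^2e^{r|\xi|}$ for all $t$ and $\xi$. This contradicts (\ref{grow}) if $t$ is fixed and large and $|\xi|\to\infty$. We summarize.

\medskip
{\bf Proposition 4.} {\em An EGB solution with two factor spaces, $m>2$, $l\ge2$, $H>0$ and $x\neq1,-m/l$, is nonlinearly stable in the sense of Proposition 1 if
\[
 x>-m/l,\qquad m-2+(l-1)x\ne0,\qquad m-1+(l-2)x\neq0 .
\]
Otherwise it is unstable. In the stable case the critical radius is
\[
 \rho_*=H^{-1}\sqrt{\max(0,-c_1^2,-c_2^2)},
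\]
with $c_I^2$ given by (\ref{speeds}). On a torus, the estimate (\ref{main}) is false for every $r<\rho_*$.}
\medskip

{\bf The case $l=2$.} The solutions of \cite{IK20} are stable if and only if $x>-m/2$ and $x\neq-(m-2)$. Here $c_2^2=1$, and so
\begin{equation}
 \rho_*=\frac1H\sqrt{-\frac{m-2+3x}{m-2+x}}\qquad\text{for}\quad-(m-2)<x<-\frac{m-2}{3}.
\end{equation}
For all other stable solutions $\rho_*=0$, and any radius of analyticity is admissible.

The value $x=-(m-2)$, undecided in \cite{IK20}, is always unstable. It has $S>0$ only for $m=3$. In that case $\alpha\Lambda=1/4$ and $H^2=1/(4\alpha)$, and the field equations are solved by $(h^1(t),H,H,-H,-H)$ with arbitrary $h^1(t)$.

The bounds on $\Lambda$ found in \cite{IK20} are now exact conditions for this family to contain a nonlinearly stable solution. For $\alpha>0$ they read $\alpha\Lambda<1/4$ if $m=3$, and $\alpha\Lambda<\frac{m(m+2)}{32(m-1)}$ if $m\geq4$. For $\alpha<0$ the condition is $|\alpha|\Lambda>\frac{(m+1)(m+2)}{8m(m-1)}$.

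{\bf Three factor spaces.} For EGB solutions with three distinct parameters, such as those of \cite{EI17}, relation (\ref{LL}) gives $S=H_1+H_2+H_3$. If $n_1\ge2$, it then gives $\ell_1=-8\alpha(H_2-H_1)(H_3-H_1)\ne0$, and similarly for the other blocks. So Proposition 1 applies whenever $S>0$ and all $n_I\ge2$.

{\bf Remark.} Dependence on the coordinates of a contracting factor space cannot be admitted in general. The computation leading to (\ref{off}), applied to $u_{12}=\varphi(t)\cos(\zeta y^n)$, gives
\[
 \mathcal D\varphi+\frac{(l-1)x}{m-2+(l-1)x}\,\zeta^2e^{-2ht}\varphi=0 .
\]
For $-\frac{m-2}{l-1}<x<0$ and $\zeta\ne0$ this equation has unbounded solutions.

\section{Solutions with slowly varying $G$}

Let $l=2$, and let $y^1,y^2,y^3$ be the coordinates of ``our'' space. The effective gravitational constant in the Jordan frame is $G={\rm const}\cdot[\det(\gamma_{ij})_{i,j\ge4}]^{-1/2}$. For the exponential solution,
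\[
 \delta\equiv\frac{\dot G}{GH}=-(m-3+2x).
\]
The observational bound used in \cite{IK20} is $-0.65\cdot10^{-3}<\delta<1.12\cdot10^{-3}$. In this range $S=(3-\delta)H>2H$ and $x>-(m-2)$, so Proposition 1 applies with $\omega=e^{-2Ht}$. For the perturbed solution it gives
\begin{equation}
 \sup_y\Big|\frac{\dot G}{GH}-\delta\Big|\le C\eps\,e^{-2Ht}.
\end{equation}
Thus, for small $\eps$, the observational bound holds at every point and for all $t\ge0$.

From (\ref{speeds}) we obtain
\begin{equation}
 c_1^2=\frac{5-m-3\delta}{m-1-\delta}.
\end{equation}
Hence $\rho_*=0$ for $m=3,4$, and also for $m=5$ if $\delta\le0$. In the remaining cases $\rho_*>0$. For $\delta=0$ and $m\ge6$ it equals $H^{-1}\sqrt{(m-5)/(m-1)}$. These solutions pass the homogeneous test, but by (\ref{grow}) their linearized perturbations obey no estimate in terms of finitely many derivatives of the data.

\section{Conclusions}

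We have studied exponential solutions with non-static volume in the EGB and Lovelock models. The conditions $S>0$ and $\det L\ne0$ were known to be sufficient for stability among homogeneous diagonal metrics. We have shown that they are necessary, and that they imply nonlinear stability under analytic block-diagonal perturbations depending on the coordinates of an expanding factor space. The extrinsic curvature returns to its background value at the rate $\min(S,2H)$, with an extra factor $1+t$ if $S=2H$. For EGB solutions with two factor spaces, the threshold for the radius of analyticity is explicit and optimal.

The class of perturbations has natural limits. Metrics that mix the blocks destroy uniqueness, and modes depending on contracting coordinates can grow. Our results concern the classical evolution and do not assert the absence of ghosts, for which see \cite{DL24}. We have not treated the solutions with $S=0$, the borderline radius $r=\rho_*$, or non-analytic data when $\rho_*=0$.

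\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}
\section*{Appendix}
\setcounter{subsection}{0}

\subsection{The linear estimate}

Here we prove (\ref{lin}). Put $\Psi=(\eta|\xi|\hat u,\ 2\hat k)$, whose modulus is comparable to $|\hat W|$. The linear system reads
\[
 \dot\Psi=\eta|\xi|A\Psi-B\Psi+(0,2\hat F),\qquad
 A=\begin{pmatrix}0&1\\-M&0\end{pmatrix},\quad
 B=\begin{pmatrix}H&0\\0&S\end{pmatrix}.
\]
We claim that its propagator obeys
\begin{equation}
 |U(t,s)|\le C\exp\big[-\kappa(t-s)+\rho_1|\xi|(e^{-Hs}-e^{-Ht})\big],\qquad t\ge s\ge0. \label{prop}
\end{equation}

The eigenvalues of $A$ are $\pm i\sqrt\lambda$, so their real parts are at most $H\rho_*$. Fix $c$ with $H\rho_*<c<H\rho_1$. There is a Hermitian scalar product, with norm $|\cdot|'$, in which ${\rm Re}(A\Psi,\Psi)\le c\,(\Psi,\Psi)$. By rotational covariance, it can be chosen equivalent to the Euclidean one uniformly in the direction of $\xi$.

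Let $F=0$, and let $N_0$ be a sufficiently large constant. While $\eta|\xi|\ge N_0$, we have
\[
 \frac{d}{dt}\log|\Psi|'\le c\,\eta|\xi|+C\le H\rho_1\eta|\xi|-\kappa .
\]
Once $\eta|\xi|\le N_0$, we use the Euclidean norm, for which $\frac{d}{dt}\log|\Psi|\le|A|\eta|\xi|-\kappa$. The integral of $|A|\eta|\xi|$ over this second period is at most $|A|N_0/H$. The norm is changed a bounded number of times, so (\ref{prop}) follows.

Put $J(t,s)=\exp[-b|\xi|(e^{-\kappa s}-e^{-\kappa t})]\le1$. Duhamel's formula and (\ref{prop}) give
\[
 e^{\kappa t+\rho(t)|\xi|}|\Psi(t)|\le CJ(t,0)\,e^{r|\xi|}|\Psi(0)|
 +C\int_0^tJ(t,s)\,e^{\kappa s+\rho(s)|\xi|}|\hat F(s)|\,ds .
\]
Multiplying by $1+|\xi|$ and integrating over $\xi$, we get $e^{\kappa t}\|W\|_1\le C(\eps+\|F\|_Y)$.

Next we multiply by $(1+|\xi|)^2e^{-\kappa t}$ and integrate over $\xi$ and $t$. We use Fubini's theorem and the inequality
\[
 \int_s^\infty(1+|\xi|)\,e^{-\kappa t}J(t,s)\,dt\le\frac1\kappa+\frac1{b\kappa},
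\]
which gains one derivative. The result is $\int_0^\infty\|W\|_2\,dt\le C(\eps+\|F\|_Y)$. Finally, $\rho(t)$ decreases, so $\|u(t)\|_2\le\|u_0\|_{2,r}+2\int_0^t\|k\|_2\,ds$. This proves (\ref{lin}).

\subsection{Solutions of the constraints}

Assume (\ref{cond}), let the first factor space be a torus, and fix any $r>0$. We consider data $(u,k)$ that are even functions of $(y^1,\dots,y^m)$. Then $\E^0_0$ is even and $\E^0_\mu$ is odd. By (\ref{alg}), the map $(u,k)\mapsto(\E^0_0,\E^0_\mu)$ is analytic near zero, from the space with norm (\ref{eps}) to the space with norm $\|\cdot\|_{0,r}$.

We compute its differential from (\ref{var}) and the block form of $L$. Only pairs of indices from the same block contribute, and for such pairs the Christoffel terms in $\nabla K$ cancel. With $k_I$ the $I$-th block of $k$ and summation over Greek indices, we get
\begin{equation}
 \begin{aligned}
 \delta\E^0_0&=\sum_I\ell_I(n_I-1)H_I\tr k_I
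 +\tfrac12\ell_1(\partial_\mu\partial_\nu u_{\mu\nu}-\partial_\nu\partial_\nu u_{\mu\mu}),\\
 \delta\E^0_\mu&=\pm\ell_1(\partial_\nu k_{\mu\nu}-\partial_\mu k_{\nu\nu}).
 \end{aligned} \label{lincon}
\end{equation}
The overall sign in the second line plays no role.

This differential has a bounded right inverse that involves only the first block. For $\xi\ne0$ and any vector $z$, the matrix
\[
 \hat k_{\mu\nu}=\frac{\xi_\mu z_\nu+\xi_\nu z_\mu}{|\xi|^2}-\frac{\xi\cdot z}{(m-1)|\xi|^2}\,\delta_{\mu\nu}
\]
obeys $\xi_\nu\hat k_{\mu\nu}-\xi_\mu\hat k_{\nu\nu}=z_\mu$. It solves the second line of (\ref{lincon}) with a gain of one derivative. Then $\hat u_{\mu\nu}=\phi\,\delta_{\mu\nu}$ adds $\frac12\ell_1(m-1)|\xi|^2\phi$ to the first line, which is thereby solved with a gain of two derivatives. For $\xi=0$ the odd function $\E^0_\mu$ has no component. The first line is then solved by $k_{\mu\nu}={\rm const}\cdot\delta_{\mu\nu}$, because $\ell_1(m-1)H\neq0$.

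By the implicit function theorem, the small even data obeying the constraints form a Banach manifold, whose tangent space at zero is the kernel of (\ref{lincon}). The blocks $I\ge2$ of $u_0$ and $k_0$ can be prescribed freely.

\end{document}
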